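\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\per}{per}

\title{Improved bounds for superpatterns and almost-universal permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$k$-superpattern} is a permutation in which all $k!$ patterns of length $k$ occur. Chroman, Kwan and Singhal proved that for large $k$ its length is at least $(1.000076/e^2)k^2\approx 0.1353k^2$. We raise this to $0.205k^2$, by showing that a superpattern must contain each shorter pattern many times. We also construct superpatterns of length $(3/8+o(1))k^2$. If only almost all patterns are required, we prove that the shortest possible length lies between $k^2/7$ and $0.224k^2$. In particular, the known upper bound $(1/4+o(1))k^2$ for that problem is not sharp.
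\end{abstract}

\section{Introduction}

We identify a permutation $\sigma\in S_n$ with its set of points $(i,\sigma(i))$. A \emph{copy} of a pattern $\pi\in S_k$ is a set of $k$ of these points whose values, read from left to right, are in the same relative order as those of $\pi$. If $\sigma$ contains a copy of every $\pi\in S_k$, it is called a \emph{$k$-superpattern}.

The problem of finding the shortest $k$-superpattern is due to Arratia~\cite{Arratia}, who placed the answer between $(1/e^2+o(1))k^2$ and $k^2$. The upper bound was lowered to $(2/3+o(1))k^2$ by Eriksson, Eriksson, Linusson and W\"astlund~\cite{EELW}, and then to $(1/2+o(1))k^2$ by Miller~\cite{Miller} (see also~\cite{EV}). Hunter~\cite{Hunter} proved that $1/2$ is the correct constant for words over an alphabet of size $r=(1+o(1))k$ with $r>k$, and announced an upper bound of $15k^2/32+O(k)$ for permutations.

Arratia's lower bound comes from the inequality $\binom nk\ge k!$. To our knowledge it has been improved only once (see~\cite{ADT} for a recent account): Chroman, Kwan and Singhal~\cite{CKS} showed that a permutation of length less than $(1.000076/e^2)k^2$ contains only $o(k!)$ patterns of length $k$. Our main result improves their lower bound for superpatterns by a factor of more than $1.5$. All logarithms are natural.

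\begin{thm}\label{thm:lower}
Every $k$-superpattern has length at least $(c_0-o(1))k^2$, where
\[c_0=\frac{(\log 3)^2}{4}\sum_{i\ge1}\frac1{3^i-1}=0.2058\ldots.\]
\end{thm}

The proof counts subsets of size $m$, for $m$ well below $k$. Each $\tau\in S_m$ can be enlarged to a pattern of length at most $k$ in exponentially many ways, by replacing its points with small blocks. For a suitable family of blocks, we show that a permutation containing $N$ of these enlargements has at least $N$ copies of $\tau$. This gives $\binom nm\ge N\,m!$, which is a much stronger constraint than $\binom nk\ge k!$.

The patterns used in this argument are atypical, whereas the theorem of~\cite{CKS} excludes almost all patterns. By a different method we improve that stronger conclusion too.

\begin{thm}\label{thm:few}
There is $\delta>0$ such that, for large $k$, every permutation of length at most $k^2/7$ contains at most $e^{-\delta k}k!$ patterns of length $k$.
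\end{thm}

Here $1/7>1.055/e^2$. As in~\cite{CKS}, the gain comes from points that can be moved without changing the pattern. We detect such points using their horizontal and vertical gaps together.

It is natural to ask for the best constant in Theorem~\ref{thm:few}. The obvious candidate is $1/4$: a tilted grid with $(1/4+o(1))k^2$ points contains almost all patterns~\cite{EELW}, and Alon conjectured that a random permutation becomes a superpattern at the same length (see~\cite{Arratia,HK}). This guess turns out to be wrong.

\begin{thm}\label{thm:most}
For large $k$, some permutation of length at most $0.224k^2$ contains $(1-o(1))k!$ patterns of length $k$.
\end{thm}

Finally, we improve the upper bound for superpatterns. A \emph{bond} of $\pi$ is a pair of points with consecutive positions and consecutive values.

\begin{thm}\label{thm:upper}
There is a $k$-superpattern of length $(3/8+o(1))k^2$. There is also a permutation of length $(1/4+o(1))k^2$ containing every $\pi\in S_k$ that has no bond.
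\end{thm}

The four proofs are independent of one another. In each case we first deduce the theorem from a lemma, and then prove the lemma in the following section.

\section{Lower-bounding the length via inflations}

For $\tau\in S_m$, the \emph{inflation} $\tau[\beta_1,\dots,\beta_m]$ is the permutation obtained by replacing the $r$th point of $\tau$ with a tiny copy of $\beta_r$, for each $r$. A \emph{shape} is a pair $s=(i,j)$ of positive integers, and its \emph{size} is $|s|=ij$. Let $\Lambda(s)$ be the permutation consisting of $j$ decreasing runs of length $i$, each above and to the right of the previous one. For example, $\Lambda(2,3)=214365$.

\begin{lem}\label{lem:inflate}
Let $\sigma\in S_n$ and $\tau\in S_m$. The number of sequences of shapes $(s_1,\dots,s_m)$ for which $\sigma$ contains $\tau[\Lambda(s_1),\dots,\Lambda(s_m)]$ is at most the number of copies of $\tau$ in $\sigma$.
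\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\sigma\in S_n$ be a $k$-superpattern, so that it contains every pattern of length at most $k$. Let $N_m$ be the number of sequences of $m$ shapes with total size at most $k$. Summing Lemma~\ref{lem:inflate} over $\tau\in S_m$ gives
\begin{equation}\label{eq:count}
m!\,N_m\le\binom nm\le\frac{n^m}{m!}.
\end{equation}

Put $D=\sum_s3^{-|s|}=\sum_{i\ge1}1/(3^i-1)$. Consider a random shape that equals $s$ with probability $3^{-|s|}/D$. Its size has finite mean $\mu$ and finite variance. Take $m=\lfloor(k-k^{2/3})/\mu\rfloor$ independent such shapes. By Chebyshev's inequality, their total size lies in $[k-2k^{2/3},k]$ with probability $1-o(1)$. Each sequence with total size in this range has probability at most $3^{-k+2k^{2/3}}D^{-m}$, so $N_m\ge3^{k-o(k)}D^m$. Using \eqref{eq:count} and the inequality $x^m/m!\le e^x$, we obtain
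\[3^{k-o(k)}\le\frac{(n/D)^m}{(m!)^2}\le\exp\bigl(2\sqrt{n/D}\bigr).\]
Hence $n\ge(D(\log3)^2/4-o(1))k^2$.
\end{proof}

\section{Many copies from many inflations}

In this section we prove Lemma~\ref{lem:inflate}. We begin with the case of one block. This case also follows from the theorem of Crites, Panova and Warrington~\cite{CPW} on Robinson--Schensted shapes of separable patterns, which they applied to lower bounds for supersequences. We give a direct proof.

\begin{lem}\label{lem:one}
A set $A$ of points of $\sigma$ contains a copy of $\Lambda(s)$ for at most $|A|$ shapes $s$.
\end{lem}

\begin{proof}
We use induction on $|A|$, the empty case being trivial. Let $C$ be a longest increasing subsequence of $A$. Exactly $|C|$ shapes of the form $(1,j)$ occur in $A$. If $(i,j)$ occurs in $A$ and $i\ge2$, then $(i-1,j)$ occurs in $A\setminus C$, since $C$ meets each decreasing run at most once. So at most $|C|+|A\setminus C|$ shapes occur in $A$.
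\end{proof}

To pass to $m$ blocks we use an induction of the kind familiar from Sauer--Shelah-type inequalities (see for example~\cite{BR}).

\begin{proof}[Proof of Lemma~\ref{lem:inflate}]
Let $P$ be the point set of $\sigma$. Say that $F\subseteq P^m$ \emph{supports} $(s_1,\dots,s_m)$ if there are copies $B_r\subseteq P$ of $\Lambda(s_r)$ with $B_1\times\dots\times B_m\subseteq F$. We claim that every $F$ supports at most $|F|$ sequences. For $m=1$ this is Lemma~\ref{lem:one}.

For $m>1$ and $p\in P$, let $F_p=\{\mathbf p\in P^{m-1}:(p,\mathbf p)\in F\}$. For $\mathbf s=(s_2,\dots,s_m)$, let $A(\mathbf s)$ be the set of $p$ for which $F_p$ supports $\mathbf s$. If $B_1,\dots,B_m$ show that $F$ supports $(s_1,\mathbf s)$, then $B_1\subseteq A(\mathbf s)$. So, by Lemma~\ref{lem:one}, each $\mathbf s$ can be completed by at most $|A(\mathbf s)|$ shapes $s_1$. By induction, the number of sequences supported by $F$ is therefore at most
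\[\sum_{\mathbf s}|A(\mathbf s)|=\sum_{p\in P}\bigl|\{\mathbf s:F_p\text{ supports }\mathbf s\}\bigr|\le\sum_{p\in P}|F_p|=|F|.\]

Now let $F$ be the set of copies of $\tau$, each listed from left to right. In a copy of $\tau[\Lambda(s_1),\dots,\Lambda(s_m)]$, any choice of one point from each block is a copy of $\tau$. Thus $F$ supports every sequence counted in the lemma.
\end{proof}

\section{Upper-bounding the number of patterns}

Here we prove Theorem~\ref{thm:few}, assuming an entropy inequality. A \emph{matching} is a set $T\subseteq[m]^2$ of $k$ cells lying in distinct columns and distinct rows. For a cell $p=(x,y)\in T$, let $x^-$ be the previous column occupied by $T$, and let $y^-$ and $y^+$ be the previous and next occupied rows. A missing predecessor is taken to be $0$, and a missing successor to be $m+1$. Write
\[\xi(p)=(x^-,x),\qquad\eta(p)=(y^-,y,y^+).\]
We denote Shannon entropy by $H$.

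\begin{lem}\label{lem:entropy}
Let $m\le k^2$, let $\mathcal T$ be a nonempty family of matchings, and let $\mathcal A$ be the set of pairs $(\xi(p),\eta(p))$ arising from its members. There is a distribution on $\mathcal T$ with the following property. Draw $T$ from it, and draw $p\in T$ uniformly. Then, for all nonnegative functions $f(\xi)$ and $g(\eta)$, each with total sum at most $\log^2k$,
\begin{align*}
\frac1k\log\frac{|\mathcal T|}{k!}\le{}&\log\Bigl(\sum_{(\xi,\eta)\in\mathcal A}f(\xi)g(\eta)+o(1)\Bigr)-\bigl(\E\log f(\xi(p))+H(x^-)\bigr)\\
&-\Bigl(\E\log g(\eta(p))+\frac{H(y^-,y)+H(y,y^+)}2\Bigr)+o(1).
\end{align*}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
If the theorem is false, then along some sequence of $k$ there are permutations $\sigma$ of length $n=\lfloor k^2/7\rfloor$ containing $e^{-o(k)}k!$ patterns.

\medskip\noindent\textbf{Step 1: passing to a grid.}
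Let $m=\lceil k\log k\rceil$ and $\eps=(\log\log k)^{-1/2}$. Divide the positions into $m$ nearly equal intervals (columns), and likewise the values (rows). Let $G\subseteq[m]^2$ be the set of cells containing a point of $\sigma$. When $k$ points are chosen one at a time, there are at each step at most $2n/\log k$ ways to repeat a column, and similarly for rows. So the number of $k$-subsets meeting fewer than $(1-\eps)k$ columns, or fewer than $(1-\eps)k$ rows, is at most
\[2\cdot2^k(2/\log k)^{\eps k}n^k/k!\le e^{-k}k!.\]
Every other $k$-subset includes $k'=\lceil(1-2\eps)k\rceil$ points in distinct rows and columns. A pattern of length $k'$ lies in at most $\binom k{k'}k!/k'!$ patterns of length $k$. Hence $e^{-o(k)}k'!$ patterns of length $k'$ are formed by matchings of size $k'$ in $G$. From now on we write $k$ for $k'$, so that $|G|\le(1/7+o(1))k^2$ and $m=O(k\log k)$.

For each of these patterns, choose a matching in $G$ forming it with the smallest sum of columns and, subject to that, the smallest sum of rows. Let $\mathcal T$ be the resulting family, so $|\mathcal T|\ge e^{-o(k)}k!$. The \emph{window} $W=(y^-,y^+)$ consists of the cells of $G$ with row strictly between $y^-$ and $y^+$, in lexicographic order. For $p=(x,y)\in W$, let $x'(p,W)$ be the column of the preceding cell of $W$, or $0$ if there is none. Every pair in $\mathcal A$ satisfies
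\begin{equation}\label{eq:minimal}
x'(p,W)\le x^-<x,
\end{equation}
since otherwise we could replace $p$ with that preceding cell, contradicting minimality.

\medskip\noindent\textbf{Step 2: choosing $f$ and $g$.}
Take $T$ and $p$ as in Lemma~\ref{lem:entropy}, and put $\lambda=\sqrt{5/7}$. Let $\rho$ be the law of $x^-$, let $F(u)=k\Pr(x^-<u)$, and for $x^-<x$ define
\[f(x^-,x)=\rho(x^-)e^{-\lambda(F(x)-F(x^-))}.\]
The differences $F(x)-F(x^-)$ sum to at most $k$ over $T$, so $\E\log f+H(x^-)\ge-\lambda$. Comparison with an integral gives
\begin{equation}\label{eq:fsum}
\sum_{x'\le u<x}f(u,x)\le\frac{1-e^{-\lambda(F(x)-F(x'))}}{\lambda k}.
\end{equation}

Let $q(u)$ be the probability that row $u$ is occupied, with $q(0)=q(m+1)=1$. Tile $[0,k+2]$ with consecutive intervals $J_0,\dots,J_{m+1}$, where $J_u$ has length $q(u)$ and midpoint $z_u$. For $W=(y^-,y^+)$, Jensen's inequality gives
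\begin{equation}\label{eq:nu}
\nu(W):=q(y^-)q(y^+)e^{-\lambda(z_{y^+}-z_{y^-})}\le\int_{J_{y^-}}\int_{J_{y^+}}e^{-\lambda(t'-t)}\,dt'\,dt.
\end{equation}
Let $\gamma^-$ and $\gamma^+$ be the laws of $(y^-,y)$ and $(y,y^+)$, and define
\[g(y^-,y,y^+)=\frac{\sqrt{\gamma^-(y^-,y)\,\gamma^+(y,y^+)\,\nu(W)}}{q(y)},\]
with $g=0$ when $q(y)=0$. By telescoping, $\E\log q(y^\pm)\ge\E\log q(y)$ and $\E(z_{y^+}-z_{y^-})\le2+4/k$. Therefore
\[\E\log g+\tfrac12\bigl(H(y^-,y)+H(y,y^+)\bigr)\ge-\lambda-o(1).\]
For fixed $y$, each of $\gamma^-$ and $\gamma^+$ sums to $q(y)/k$. So the Cauchy--Schwarz inequality and \eqref{eq:nu} show that $\sum_{y^-,y^+}g\le1/(\lambda k)$. Together with \eqref{eq:fsum}, this shows that $f$ and $g$ both have total sum at most $m/(\lambda k)\le\log^2k$. Writing $S=\sum_{\mathcal A}fg$, we conclude from Lemma~\ref{lem:entropy} that
\begin{equation}\label{eq:Slower}
S\ge e^{-2\lambda}-o(1)>0.184.
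\end{equation}

\medskip\noindent\textbf{Step 3: an upper bound for $S$.}
For $p=(x,y)\in W$, put $d(p,W)=F(x)-F(x'(p,W))$. Note that $\sum_{p\in W}d(p,W)\le k$. By \eqref{eq:minimal}, \eqref{eq:fsum} and the Cauchy--Schwarz inequality over pairs $(p,W)$,
\[S\le\frac1{\lambda k}\sqrt{\frac{|G|}{k^2}\,R},\qquad\text{where }R=\sum_W\nu(W)\sum_{p\in W}\bigl(1-e^{-\lambda d(p,W)}\bigr)^2.\]
Let $(\alpha(v),\beta(v))$ equal $(1,0)$ for $v<3/2$, equal $(0.43,1/6)$ for $3/2\le v<3$, and equal $(0,0.41)$ for $v\ge3$. In each case $(1-e^{-u})^2\le\alpha+\beta u$ for all $u\ge0$. (For $\beta>0$ it suffices to check $u=0$ and the local maximum $e^{-u}=(1-\sqrt{1-2\beta})/2$.) So, for every $v$, the inner sum in $R$ is at most $\alpha(v)|W|+\beta(v)\lambda k$.

We use this bound under the integral in \eqref{eq:nu}, with $v=\lambda(t'-t)$. A cell in row $y$ contributes to $|W|$ only if $t\le z_y\le t'$. Hence
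\begin{align*}
R&\le\frac{|G|}{\lambda^2}\int_0^\infty v\alpha(v)e^{-v}\,dv+k(k+2)\int_0^\infty\beta(v)e^{-v}\,dv\\
&\le(1+o(1))\frac{k^2}5\int_0^\infty\bigl(v\alpha(v)+5\beta(v)\bigr)e^{-v}\,dv.
\end{align*}
The three ranges of $v$ contribute less than $0.4422$, $0.2987$ and $0.1021$ to the last integral. Thus $S\le\sqrt{0.843}/5+o(1)<0.1837$, contradicting \eqref{eq:Slower}.
\end{proof}

\section{Entropy of random matchings}

To prove Lemma~\ref{lem:entropy}, we describe a matching by its columns, its rows, and the bijection between them. The bijections are counted with Br\`egman's theorem~\cite{Bregman}: a $0/1$ matrix with nonzero row sums $r_i$ has permanent at most $\prod_i(r_i!)^{1/r_i}$. We need the following consequence. If a $k\times k$ matrix $K$ has entries in $[0,U]$ with average $\overline K$, then
\begin{equation}\label{eq:bregman}
\per K\le k!\bigl(\overline K+O(U\log k/k)\bigr)^k.
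\end{equation}
Indeed, $\per K=U^k\,\E\per K'$, where $K'$ has independent Bernoulli entries with means $K_{ij}/U$. Now use the estimate $(r!)^{1/r}\le r/e+O(\log k)$ for $r\le k$, the independence of the rows, and the AM--GM inequality.

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
List the values $\xi(p)$ of a matching as $\xi_1,\dots,\xi_k$ in order of columns, and the values $\eta(p)$ as $\eta_1,\dots,\eta_k$ in order of rows. We first make these nearly independent by a standard conditioning argument (see for example~\cite{RT}).

Let $T\in\mathcal T$ and $i,j,j_1,j_2,\ldots\in[k]$ be uniform and independent. Since $H(\xi_i)=O(\log k)$, the chain rule for mutual information provides $r\le\sqrt k$ such that $Z=(\eta_{j_1},\dots,\eta_{j_r})$ satisfies $I(\xi_i;\eta_j\mid Z)=O(k^{-1/2}\log k)$. Also $H(Z)=O(\sqrt k\log k)$. By Markov's inequality, we can condition on a value of $Z$ so that
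\[H(T)\ge\log|\mathcal T|-o(k)\qquad\text{and}\qquad I(\xi_i;\eta_j)=O(k^{-1/2}\log k).\]
This is the required distribution. Let $P$ and $Q$ be the laws of $\xi_i$ and $\eta_j$, which are also the laws of $\xi(p)$ and $\eta(p)$. By Pinsker's inequality, the law of $(\xi_i,\eta_j)$ is within $k^{-1/5}$ of $P\times Q$ in total variation.

Let $X$ and $Y$ be the sets of occupied columns and rows. Revealing the columns from left to right gives
\begin{equation}\label{eq:HX}
H(X)\le kH(x\mid x^-)=k\bigl(H(P)-H(x^-)\bigr).
\end{equation}
Similarly $H(Y)\le\log m+kH(y^+\mid y^-,y)$. Averaging this with its mirror image gives
\begin{equation}\label{eq:HY}
H(Y)\le\log m+k\Bigl(H(Q)-\frac{H(y^-,y)+H(y,y^+)}2\Bigr).
\end{equation}

We may assume that $f$ and $g$ are positive on the supports of $P$ and $Q$, as otherwise there is nothing to prove. On these supports put $\tilde f=\min(f/P,\log^3k)$ and $\tilde g=\min(g/Q,\log^3k)$. Since $\log u\le u$, the truncation lowers $\E\log(f/P)$ by at most $\sum f/\log^3k=o(1)$, and similarly for $g$. So
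\begin{equation}\label{eq:trunc}
\E\log\tilde f\ge\E\log f+H(P)-o(1),\qquad\E\log\tilde g\ge\E\log g+H(Q)-o(1).
\end{equation}
The sets $X$ and $Y$ determine the matrix $K_{ab}=\tilde f(\xi_a)\tilde g(\eta_b)\mathbf 1[(\xi_a,\eta_b)\in\mathcal A]$. Each $T\in\mathcal T$ with these columns and rows contributes the same amount $\prod_a\tilde f(\xi_a)\prod_b\tilde g(\eta_b)$ to $\per K$. Moreover,
\[\E\overline K\le\sum_{\mathcal A}fg+k^{-1/5}\log^6k.\]
By \eqref{eq:bregman} and Jensen's inequality,
\[H(T\mid X,Y)\le\log k!+k\log\Bigl(\sum_{\mathcal A}fg+o(1)\Bigr)-k\,\E\log\tilde f-k\,\E\log\tilde g.\]
Substituting this, \eqref{eq:HX}, \eqref{eq:HY} and \eqref{eq:trunc} into $H(T)\le H(X)+H(Y)+H(T\mid X,Y)$ proves the lemma.
\end{proof}

\section{Containing almost all patterns}

In this section we prove Theorem~\ref{thm:most}. Our permutation is half of a tilted grid, in the spirit of the constructions in~\cite{Arratia,EELW}. Its points are the cells $(a,b)\in[A]\times[B]$ with $a\equiv b\pmod2$. They are ordered lexicographically, by $(a,b)$ from left to right and by $(b,a)$ from bottom to top. The saving comes from choosing the parity of each point's cell carefully.

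Given $\pi\in S_k$, draw a \emph{horizontal edge} from each point to the point with the next position, and a \emph{vertical edge} to the point with the next value. A horizontal edge is a \emph{descent} if it goes down, and a vertical edge is a descent if it goes left. A \emph{labelling} assigns $\ell(p)\in\mathbb Z_2$ to each point $p$. It \emph{violates} an edge $pp'$ if
\[\ell(p')-\ell(p)\not\equiv\mathbf 1[pp'\text{ is a descent}]\pmod 2.\]
Let $V_1$ and $V_2$ be the numbers of violated horizontal and vertical edges.

\begin{lem}\label{lem:label}
For large $k$ and uniformly random $\pi\in S_k$, we have $\E\min_\ell(V_1+\frac32V_2)\le0.388k$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:most}]
First we turn a labelling into an embedding. Give each edge the length $\mathbf 1[\text{descent}]+\mathbf 1[\text{violated}]$, and add $2$ for each horizontal edge that is a bond. Let $a(p)$ increase by these lengths along horizontal edges, and let $b(p)$ do so along vertical edges. Starting each at $1$ or $2$, we can arrange that $a(p)\equiv b(p)\equiv\ell(p)$ for all $p$.

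Suppose a horizontal edge $pp'$ has length $0$. Then $p'$ is above $p$, so $b(p')\ge b(p)$. If equality held, the vertical path from $p$ to $p'$ would have no descent. Since $p$ and $p'$ have consecutive positions, they would then form a bond, contradicting the length $0$. Thus $b(p')>b(p)$. Similarly, a vertical edge $pp'$ of length $0$ has $a(p')\ge a(p)$. Equality is again impossible, because $b$ would increase strictly along the horizontal path from $p$ to $p'$. So the cells $(a(p),b(p))$ form a copy of $\pi$.

With probability $1-o(1)$, a random $\pi$ has $o(k)$ bonds and $(1/2+o(1))k$ descents of each kind. It then embeds as soon as $A\ge k/2+V_1+o(k)$ and $B\ge k/2+V_2+o(k)$.

By Lemma~\ref{lem:label} and Markov's inequality, with probability $\Omega(1)$ some labelling has $V_1+\frac32V_2\le0.389k$. Round $V_1/k$ and $V_2/k$ up to multiples of $10^{-4}$. By the pigeonhole principle, there are $u_1,u_2\ge0$ with $u_1+\frac32u_2\le0.38925$ such that
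\[\Phi(\pi)=\min_\ell\max(V_1-u_1k,\,V_2-u_2k)\]
is nonpositive with probability $\Omega(1)$. A transposition changes $\Phi$ by $O(1)$. By Maurey's inequality~\cite{Maurey}, such a function on $S_k$ is within $k^{2/3}$ of its mean with probability $1-o(1)$. Hence $\Phi\le2k^{2/3}$ for almost all $\pi$. We may therefore take $A=(1/2+u_1+o(1))k$ and $B=(1/2+u_2+o(1))k$. The length of our permutation is then
\[\lceil AB/2\rceil\le\frac{(A+\frac32B)^2}{12}+1\le\frac{1.63925^2+o(1)}{12}k^2<0.224k^2.\qedhere\]
\end{proof}

\section{Few violations for random patterns}

\begin{proof}[Proof of Lemma~\ref{lem:label}]
Fix a large integer $R$, and then a much larger integer $L$. Cut the values into \emph{segments} of $L$ consecutive values (the last may be shorter), and group the segments into $R$ nearly equal \emph{phases}. We label the phases in order. The \emph{cost} of a segment is the number of violated horizontal edges joining it to earlier phases, plus $3/2$ times the number of violated vertical edges inside it. Each segment independently receives a uniformly random labelling among those of minimum cost. The edges not counted in any cost contribute at most $(1/R+3/(2L)+o(1))k$ to $\E(V_1+\frac32V_2)$.

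Consider a segment of length $L$ in phase $r+1$, and put $t=r/R$. Form the multigraph on the segments given by the horizontal edges. Exploring this multigraph to distance $R+1$ from our segment reveals boundedly many values of $\pi$, each of which lies in a previously seen segment with probability $O(1/k)$. So with probability $1-o(1)$ the exploration finds a tree. In that case, conditionally on $\pi$, the labels of the segment's horizontal neighbors in earlier phases are independent, as they depend on disjoint sets of random choices. Each is uniform, because the procedure is symmetric under flipping all labels.

Each such neighbor \emph{requests} the label that leaves its edge unviolated. Up to an error of $o(1)$ in total variation, the points of the segment receive independent $\operatorname{Bin}(2,t)$ numbers of requests, and the requests are independent uniform bits. After adding a known bit to each label, we may assume that a vertical edge in the segment is violated exactly when its two labels differ.

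We compute the minimum cost by dynamic programming. Let $c_j(s)$ be the minimum cost of the first $j$ points, including the vertical edge to the next point, given that the next point has label $s$. Put $D_j=c_j(1)-c_j(0)$. Let $h_j$ be the number of requests for $0$ minus the number of requests for $1$ at the $j$th point. It takes each of the values $\pm1$ with probability $a=t(1-t)$, and each of $\pm2$ with probability $b=t^2/4$. Then $D_j$ is $D_{j-1}+h_j$ truncated to $[-\frac32,\frac32]$, and
\[\min c_j-\min c_{j-1}=\mathbf 1[\text{two opposite requests}]+\min(|D_{j-1}|,|h_j|)\,\mathbf 1[D_{j-1}h_j<0].\]

If $t=0$ the cost is zero. Otherwise, after the first truncation, $|D_j|$ is a Markov chain on $\{\frac12,\frac32\}$. It moves up with probability $a+2b$ and down with probability $a+b$, so the stationary probability of $\frac12$ is $\theta=(a+b)/(2a+3b)$. As $L\to\infty$, the expected cost per point therefore tends to
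\[2b+\theta\,\frac{a+b}2+(1-\theta)\Bigl(a+\frac{3b}2\Bigr)=\frac t2+\frac{t^2}4+\frac{t(4-3t)^2}{8(8-5t)}.\]
The integral of this function over $[0,1]$ is
\[\frac13+\frac{29}{1000}+\frac{16}{625}\log\frac83=0.3874\ldots<0.388.\]
The lemma follows on taking $R$ and $L$ large enough.
\end{proof}

\section{Constructing a short superpattern}

In this section we prove Theorem~\ref{thm:upper}. We build a random permutation from a grid, and try to embed each pattern greedily at many different offsets. Greedy embeddings are central to~\cite{Miller,Hunter}, and He and Kwan~\cite{HK} used multiple offsets in their work on random permutations.

Fix a small $\eps>0$ and a perfect square $Q$ that is large in terms of $\eps$. Put $L=Q\lceil\log^2k\rceil$, $K=\lceil k/L\rceil$ and $M=\lceil k^{1/10}\rceil$. The grid has $\lceil(1+\eps)M\rceil$ vertical strips of $w=\lceil(3/4+2\eps)k/M\rceil$ columns each, and $\lceil(1+\eps)K\rceil$ horizontal strips of $h=\lceil(1/2+5\eps)L\rceil$ rows each. So it has $(3/8+O(\eps))k^2$ cells.

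The intersection of a vertical and a horizontal strip is a \emph{patch}. Independently for each patch, we give each of its rows a \emph{key} and a \emph{tag}. The keys are uniform in $[0,1]$, independent of each other and of the tags. The first tag is uniform in $[k]\times\{+,-\}$. Each later tag is resampled uniformly with probability $\eps$, and otherwise copies the previous one. For convenience, we continue both sequences indefinitely beyond row $h$.

The points of $\sigma$ are the cells. From left to right, they are ordered by column, and within a column by key. From bottom to top, they are ordered by row. Within a row, the patches are ordered by the first entries of their tags, with ties broken from left to right. The cells of one patch in that row are taken from left to right if the sign of the tag is $+$, and from right to left otherwise.

To embed $\pi\in S_k$, cut its values into $K$ \emph{value blocks} of length $L$ (the last may be shorter). Choose a partition of its positions into $M$ possibly empty intervals, called \emph{position blocks}, and an integer \emph{offset} $(s,t)$ with $0\le s\le\eps M$ and $0\le t\le\eps K$. Position block $A$ is sent to vertical strip $A+s$, and value block $B$ to horizontal strip $B+t$. We then choose rows and columns as follows.

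\medskip\noindent\textbf{Rows.}
Go through each value block in order of value, starting in the first row of its strip. Every $Q$th step is a \emph{jump}, which advances $\sqrt Q$ rows. At any other step, from $p$ to $p'$, we \emph{stay} in the current row if it accepts the step and this block has had fewer than $L/2$ stays so far. Otherwise we advance one row. If $p$ and $p'$ are in different position blocks, a row \emph{accepts} when it orders the patch of $p$ before that of $p'$. If they are in the same position block, it accepts when the sign of their patch is $+$ and $p'$ is to the right of $p$, or the sign is $-$ and $p'$ is to the left. The block \emph{overflows} if it passes row $h$.

\medskip\noindent\textbf{Columns.}
Each point now has a key. Go through each position block from left to right, starting in the first column of its strip. From position $i$ to $i+1$, advance $\chi_i$ columns, where $\chi_i=0$ if the key strictly increases and $\chi_i=1$ otherwise. Let $Z_A$ be the total advance in position block $A$.

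\medskip
If nothing overflows and every $Z_A$ is less than $w$, we obtain a copy of $\pi$. Indeed, the horizontal order is correct by construction. Points in a common column have distinct keys, so points in a common row are in distinct columns. The acceptance rule then makes the vertical order correct.

\begin{lem}\label{lem:overflow}
For any fixed pattern, partition and offset, each value block overflows with probability $e^{-\Omega(L)}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We first choose a partition for each $\pi$. The numbers $C_A=\E Z_A$ depend on the partition but not on the offset. Given the rows, $\chi_i$ has mean $1$ if the two points share a row, and mean $1/2$ otherwise. A row with $r\ge1$ points contains at most $r-1$ pairs with consecutive positions, and accounts for $r-1$ stays. There are at most $k/2+L+K$ stays in all, so
\begin{equation}\label{eq:total}
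\sum_AC_A\le(3/4+o(1))k.
\end{equation}

To balance the $C_A$ we use Sperner's lemma. Partitions correspond to the integer points of the simplex $0\le\tau_1\le\dots\le\tau_{M-1}\le k$. In its standard triangulation, adjacent vertices differ by at most $1$ in each coordinate. Such a change affects at most $M$ value blocks, so it changes each $C_A$ by at most $2ML$. Color each partition with the index of a nonempty block that maximizes $C_A$. This is a Sperner coloring, so some simplex of the triangulation has all $M$ colors. At any vertex of that simplex, all the $C_A$ are within $4ML$ of each other. We assign such a partition to $\pi$. By \eqref{eq:total}, it satisfies $C_A\le(3/4+o(1))k/M$ for all $A$.

Next we fix the keys and tags. Call an event \emph{local} if, for some pattern and partition, it has one of the forms ``value block $B$ overflows'', ``$\chi_i=1$'' or ``$\chi_i=\chi_{i'}=1$''. Apart from $B$, $i$ and $i'$, such an event is specified by the points of at most four value blocks, together with their position blocks. So there are $k^{O(L)}$ local events. At each offset a local event depends on at most $4L$ patches, and its probability $p$ is the same at all offsets.

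There are $N\ge\eps^2MK$ offsets. For a given local event, each offset shares a patch with at most $16L^2$ others. So the offsets split into at most $17L^2$ classes, within each of which the outcomes are independent. By Bernstein's inequality, the number of occurrences in a class is within $L\sqrt{pN}+L^2$ of its mean, except with probability $e^{-\Omega(L^2)}$. As $L\log k=o(L^2)$, we can fix the keys and tags so that every local event occurs at a fraction
\begin{equation}\label{eq:fraction}
p+O\bigl(L^4(\sqrt{p/N}+1/N)\bigr)
\end{equation}
of the offsets.

Now take any $\pi$ with its assigned partition, and choose the offset uniformly. By Lemma~\ref{lem:overflow} and \eqref{eq:fraction}, some value block overflows with probability $O(KL^4/N)=o(1)$. The error in \eqref{eq:fraction} is always $O(k^{-1/2})$. Hence the average of $(\chi_i-\E\chi_i)(\chi_{i'}-\E\chi_{i'})$ over offsets is within $O(k^{-1/2})$ of the covariance in the original random model. That covariance is zero unless $\chi_i$ and $\chi_{i'}$ involve a common value block. So the average of $\sum_A(Z_A-C_A)^2$ is $O(kL+k^{3/2})$. By Markov's inequality, some $Z_A$ exceeds $C_A+\eps k/M$ with probability $O(M^2k^{-1/2})=o(1)$. Thus some offset gives a copy of $\pi$. Since $\eps$ was arbitrary, the first assertion follows.

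For the second, suppose that two points with consecutive positions share a position block and a row. By the acceptance rule, any point with a value between theirs lies in the same position block, and lies between them in position. There is no such point, so the two points form a bond. If $\pi$ has no bonds, \eqref{eq:total} therefore improves to $\sum_AC_A\le k/2$, and the same proof works with $w=\lceil(1/2+2\eps)k/M\rceil$.
\end{proof}

\section{Slow progress through random rows}

It remains to prove Lemma~\ref{lem:overflow}. A fresh row accepts a given step with probability about $1/2$, but the current row is biased by the earlier steps. The next lemma shows that, in total, this bias does little harm.

\begin{lem}\label{lem:chain}
Let $\omega_0,\omega_1,\dots$ be an irreducible Markov chain on a finite set $\Omega$, started from the uniform distribution, whose transition matrix $P$ is symmetric and positive semidefinite. Given $E_1,\dots,E_r\subseteq\Omega$, put $b_0=0$ and $b_j=b_{j-1}+\mathbf 1[\omega_{b_{j-1}}\in E_j]$. Then
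\[\E b_r\le\sum_{j=1}^r\Pr(\omega_0\in E_j\text{ or }\omega_1\in E_j).\]
\end{lem}

\begin{proof}
Inner products and densities are taken with respect to the uniform measure. The operator $\Delta=I-P$ has eigenvalues in $[0,1]$ and is invertible on functions of mean zero. Let $1+g_j$ be the density of $\omega_{b_j}$, and put $\Phi_j=\langle g_j,\Delta^{-1}g_j\rangle\ge0$, so that $\Phi_0=0$.

Fix $j$, and write $g=g_{j-1}$ and $v=\mathbf 1_{E_j}$. Since $b_{j-1}$ is a stopping time, $g_j=g-\Delta(v+vg)$. Therefore
\begin{align*}
\Phi_j-\Phi_{j-1}&=-2\langle g,v+vg\rangle+\langle v+vg,\Delta(v+vg)\rangle\\
&\le-2\langle g,v\rangle-2\|vg\|^2+2\langle v,\Delta v\rangle+2\langle vg,\Delta(vg)\rangle\\
&\le-2\langle g,v\rangle+2\langle v,\Delta v\rangle.
\end{align*}
We have $\E(b_j-b_{j-1})=\Pr(\omega_0\in E_j)+\langle g,v\rangle$ and $\langle v,\Delta v\rangle=\Pr(\omega_0\notin E_j,\ \omega_1\in E_j)$. Summing over $j$ gives the result.
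\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:overflow}]
If the limit on stays is reached, the total advance is at most $L/2+L/\sqrt Q<h$. So it is enough to analyze the process with no such limit.

The jumps cut the value block into at most $L/Q$ pieces. Each piece involves at most $Q$ patches, whose tags jointly form a Markov chain with a transition matrix as in Lemma~\ref{lem:chain}. A uniform state rejects a given step with probability at most $1/2+1/k$. The decision depends on at most two tags, so it changes in the next row with probability at most $2\eps$. Hence, from a uniform state, the expected advance within a piece is at most $(1/2+1/k+2\eps)Q$.

The first piece starts from a uniform state. During the jump before any later piece, all the relevant tags are resampled except with probability at most $Q(1-\eps)^{\sqrt Q}$. When they are, the new state is uniform and independent of the past. So, conditionally on the earlier pieces, the expected advance from a jump and the following piece is at most
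\[\sqrt Q+(1/2+1/k+2\eps)Q+Q^2(1-\eps)^{\sqrt Q}\le(1/2+3\eps)Q.\]
This advance never exceeds $2Q$. By the Azuma--Hoeffding inequality, the total advance is at most $(1/2+4\eps)L<h$ with probability $1-e^{-\Omega(L)}$.
\end{proof}

\section{Concluding remarks}

We have shown that, for large $k$, the shortest $k$-superpattern has length between $0.205k^2$ and $(3/8+o(1))k^2$, and that the shortest permutation containing almost all $k$-patterns has length between $k^2/7$ and $0.224k^2$. We have not determined either constant. Theorem~\ref{thm:most} rules out $1/4$ for the second problem, but $1/4$ remains possible for the first. Any proof of a lower bound above $0.224k^2$ would have to make use of atypical patterns, as our proof of Theorem~\ref{thm:lower} does.

That proof used only one property of the blocks $\Lambda(s)$, namely Lemma~\ref{lem:one}. It applies equally to any family of patterns of which a permutation of length $r$ never contains more than $r$, so a richer family of this kind would give a better bound. It would be interesting to know whether this, combined with a better labelling than the one in Lemma~\ref{lem:label}, can show that the two constants differ.

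Bonds play a role on both sides of the problem. The patterns behind Theorem~\ref{thm:lower} have linearly many of them, and they are the only reason that Theorem~\ref{thm:upper} gives $3/8$ rather than $1/4$. Alon's conjecture would imply that this loss can be avoided.

\end{document}
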